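\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Id}{Id}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[$C^{1,1-\epsilon}$ embeddings without inner iteration]
{$C^{1,1-\epsilon}$ isometric embeddings without an inner iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, for every $\alpha<1$, a short embedding of an $n$-dimensional Riemannian ball in codimension $\frac12n(n+1)$ is a uniform limit of $C^{1,\alpha}$ isometric embeddings. Each stage of the convex integration consists of one explicit perturbation. Neither K\"all\'en's iteration nor any other inner iteration is needed.
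\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Nash \cite{N} and Kuiper \cite{K} discovered that, in any positive codimension, short embeddings can be approximated by $C^1$ isometric ones. How much H\"older regularity can be asked of the derivative depends on the codimension. In codimension one, following Borisov, the exponents $\alpha<1/(1+n+n^2)$ were reached by Conti, De Lellis and Sz\'ekelyhidi \cite{CDS}, and this range has been enlarged in \cite{CHI,I}. In high codimension K\"all\'en \cite{Ka} reached every $\alpha<1$. He did so by running, within each stage of Nash's scheme, a second iteration which absorbs the errors into the amplitudes of the perturbation.

The subject of this note is the main theorem of Mart\'inez \cite{M}. Put $n_*=\frac12n(n+1)$ and $N=n+n_*$. We write $h^\sharp e=Dh^\top Dh$ for the metric induced by a $C^1$ map $h$, and call $h$ \emph{short} if $h^\sharp e\le g$.

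\begin{theorem}\label{main}
Let $0<\alpha<1$ and $\mu>0$, let $g$ be a smooth metric on $B^n_{1+\mu}$, and let $h:(B^n_{1+\mu},g)\to\R^{N}$ be a short embedding. For each $\epsilon>0$ there is an embedding $f\in C^{1,\alpha}(\overline{B^n_1},\R^N)$ with
\[f^\sharp e=g\quad\text{and}\quad\|f-h\|_0\le\epsilon.\]
\end{theorem}

The argument in \cite{M} combines K\"all\'en's iteration with a cancellation between two error terms (see the remark in Section \ref{perturbation}). The closest later work follows another route. Inauen and Lewicka \cite{IL1} reached every $\alpha<1$ for the Monge--Amp\`ere system in dimension and codimension two, and Lewicka \cite{L2} did the same for isometric immersions. Cao, Hirsch, Inauen and Lewicka \cite{CHIL} treated the Monge--Amp\`ere system in every dimension, in codimension $n_*-n+1$. The passage to isometric immersions is outlined there and is carried out in general in \cite{IL2}. These results allow a smaller codimension and rougher metrics than Theorem \ref{main}, and we do not recover them. A stage in \cite{CHIL} consists of many rounds, each involving K\"all\'en's iteration, successive corrugations and repeated integration by parts. The number of rounds and the length of these iterations tend to infinity as $\alpha\to1$.

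In the proof below a stage is a single perturbation, given by the same formula for every $\alpha$. Its amplitudes are square roots of linear coordinates of the metric error, and all directions are treated at once.

Three ingredients come from earlier work. Our corrugation is a variant of Lewicka's \cite{L1}, which was adapted to isometric immersions in \cite{CHI,LL}. The removal of oscillatory errors through integration by parts is due to Cao, Hirsch and Inauen \cite{CHI}. The idea of reserving a normal direction for waves with a fixed direction of oscillation, and of exploiting the resulting structure of the second derivatives, is that of \cite{IL1,CHIL}. Our contribution is to carry this structure from stage to stage, as three pointwise inequalities, and to observe that an error quadratic in the ratio of consecutive frequencies is then sufficient. Such an error is produced by one explicit identity, Lemma \ref{parts}.

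\section{Main ingredients and sketch of proof}

\subsection{Heuristics}
Suppose that the metric error $g-u^\sharp e$ has size $\sigma^2$ and varies at frequency $\omega$. Write it, approximately, as $\sum a_k^2\,\xi_k\otimes\xi_k$ with $n_*$ fixed unit vectors $\xi_k$. There are also $n_*$ normals $\nu_k$, and we displace $u$ along $\nu_k$ by
\[v_k=\sqrt2\,\lambda^{-1}a_k\sin(\lambda\,\xi_k\cdot x),\qquad\lambda=K\omega,\quad K\gg1.\]
If the new error has size $\sigma^2/K^2$, then $(\sigma,\omega)$ is replaced by $(\sigma/K,K\omega)$. The product $\sigma\omega$ is unchanged, which is the scaling of $C^{1,1}$. There is therefore no need for a smaller error.

The obstacle is the term $v_kS_k$ in the new metric, where $S_k=\nu_k\cdot D^2u$. It is as large as $\sigma^2$. However, $S_k$ was created by earlier waves with the same direction $\xi_k$, so it gains a factor $K^{-1}$ for each of its two arguments that is orthogonal to $\xi_k$. The restriction of $v_kS_k$ to $\xi_k^\perp$ is thus already of size $\sigma^2/K^2$. Its other components can be removed, to the same accuracy, by a tangential displacement.

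\subsection{The starting point}
The only embedding theorem we use is the classical one, which carries no estimates on derivatives.

\begin{theorem}[Nash \cite{N}, Kuiper \cite{K}]\label{NK}
Let $g_0$ be a smooth metric on $\overline{B^n_1}$, let $d>n$, and let $h:\overline{B^n_1}\to\R^d$ be a smooth embedding with $h^\sharp e<g_0$. Then $h$ is a uniform limit of $C^1$ embeddings which induce the metric $g_0$.
\end{theorem}

The inductive step is stated in Section \ref{step} and proved in Sections \ref{lemmata}--\ref{proofstep}. Theorem \ref{main} is deduced in Section \ref{proofmain}. The appendix lists the calculus inequalities that we need.

\section{The inductive step}\label{step}

Fix an integer $p\ge3$ with $3\alpha<p(1-\alpha)$, and let $m=10(p+1)(p+3)$. All the parameters of a stage are powers of one large number $K$:
\[\sigma=K^{-p},\qquad\omega=K^{p+2},\qquad\lambda=K^{p+3},\qquad\kappa=K^{1/(p+1)}.\]
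The next stage uses $K_+=\kappa K$, and its parameters are marked with a plus sign. We have
\begin{gather}
\lambda=K\omega,\qquad\sigma\lambda=K^3,\qquad\sigma K^3\le1,\qquad \sigma^2\omega^m\ge K,\label{par1}\\
\sigma_+=\kappa\sigma/K,\qquad\omega_+=\kappa\lambda,\qquad\kappa^m=\lambda^{10}.\label{par2}
\end{gather}

Let $\xi_1,\dots,\xi_{n_*}$ be the unit vectors $(e_i+e_j)/|e_i+e_j|$, $1\le i\le j\le n$. The matrices $\xi_k\otimes\xi_k$ form a basis of the symmetric matrices. Let $L_k$ be the dual basis, and let $P_k=\Id-\xi_k\otimes\xi_k$ be the projection onto $\xi_k^\perp$.

Until the end of Section \ref{proofstep} we work on a closed ball $B\subset\R^n$ with centre $0$ and radius $R\ge1$. We write $\|F\|_j=\max_{i\le j}\sup_B|D^iF|$, using operator norms for matrices and multilinear maps. We are given $\rho\in(0,1)$, a smooth metric $g$ on $B$ and a smooth field $E$ of $N\times n_*$ matrices, with
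\begin{equation}\label{data}
\|Dg\|_m+\|DE\|_m\le1.
\end{equation}
\emph{All constants $C$, and all conditions that $K$ be large, depend only on $n$, $p$ and $\rho$.} In particular they do not depend on $R$. By $O(A)$ we denote a field whose supremum norm is at most $CA$.

Let $\mathcal G\subset GL(N)$ be the compact set of matrices with singular values in $[\rho,1/\rho]$. Call a smooth map $u:B\to\R^N$ \emph{transversal} if the square matrix $(Du\,|\,E)$ takes values in $\mathcal G$. Apply the Gram--Schmidt process to its columns. The last $n_*$ resulting vectors form an orthonormal frame $\nu_1,\dots,\nu_{n_*}$ normal to $u$, and we set
\[S_k=\nu_k\cdot D^2u=(\nu_k\cdot\partial_i\partial_ju)_{i,j}.\]
We say that $u$ is \emph{$K$-admissible} if it is transversal and, for every $k$,
\begin{itemize}
\item[(i)] $\sigma^2\le L_k(g-u^\sharp e)\le3\sigma^2$ on $B$;
\item[(ii)] $\|D^2u\|_0\le K^3$, \ $\|P_kS_k\|_0\le K^2$, \ $\|P_kS_kP_k\|_0\le K$;
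\item[(iii)] $\|Du\|_{m+1}\le\sigma^2\omega^m$.
\end{itemize}

\begin{proposition}\label{induction}
There are $K_*,C_*>1$, depending only on $n,p,\rho$, with the following property. If $K\ge K_*$ and $u$ is $K$-admissible, then there is a smooth map $u_+:B\to\R^N$ with
\begin{equation}\label{increment}
\|u_+-u\|_1\le C_*K^{-p},\qquad\|u_+-u\|_2\le C_*K^3,
\end{equation}
which is $K_+$-admissible provided that it is transversal.
\end{proposition}

\section{Technical lemmata}\label{lemmata}

Let $u$ be $K$-admissible, with $K$ so large that $2\sigma_+\le\sigma$. Define
\begin{equation}\label{amplitude}
a_k=\big(L_k(g-u^\sharp e)-2\sigma_+^2\big)^{1/2},\qquad T=Du\,(Du^\top Du)^{-1}.
\end{equation}
The first lemma says that differentiating these data costs a factor $\omega$. This is the only purpose of condition (iii).

\begin{lemma}[Slow variation]\label{slow}
For $0\le j\le m$,
\begin{align*}
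\|a_k\|_j&\le C\sigma\omega^j,&\|\nu_k\|_j+\|T\|_j&\le C\omega^j,\\
\|P_kS_k\|_j&\le CK^2\omega^j,&\|D\nu_k\|_j+\|S_k\|_j&\le CK^3\omega^j.
\end{align*}
\end{lemma}

\textsc{Proof:} by interpolation \eqref{interp} it suffices to treat $j=0$ and $j=m$. The fields $u^\sharp e$, $\nu_k$ and $T$ are fixed smooth functions of $(Du\,|\,E)\in\mathcal G$. Hence the case $j=0$ follows from (i), (ii) and \eqref{data}.

By \eqref{comp}, \eqref{data} and (iii), the $C^{m+1}$ norms of these three fields are at most $C\sigma^2\omega^m$. This settles $j=m$ for $\nu_k$, $D\nu_k$ and $T$. By \eqref{prod} it also gives $\|S_k\|_m\le CK^3\sigma^2\omega^m\le C\omega^m$, which settles $S_k$ and $P_kS_k$. Finally, $a_k^2/\sigma^2$ takes values in $[\frac12,3]$ and has $C^m$ norm at most $C\omega^m$. Applying \eqref{comp} to the square root gives $\|a_k\|_m\le C\sigma\omega^m$. \qed

\medskip

The second lemma is a two-term form of the integration by parts of \cite{CHI}. We write $\sym A=\frac12(A+A^\top)$.

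\begin{lemma}[Integration by parts]\label{parts}
Let $\xi$ be a unit vector, $P=\Id-\xi\otimes\xi$, and $\theta=\Lambda\,\xi\cdot x+c$ with constants $\Lambda>0$ and $c$. Given a smooth field $H$ of symmetric matrices, put
\[b=\xi\cdot H\xi,\qquad Y=2PH\xi,\qquad X=\frac{\sin\theta}{\Lambda}(b\,\xi+Y)+\frac{\cos\theta}{\Lambda^2}\nabla b.\]
Then
\begin{equation}\label{identity}
H\cos\theta-\sym DX=PHP\cos\theta-\frac{\sin\theta}{\Lambda}\sym DY-\frac{\cos\theta}{\Lambda^2}D^2b.
\end{equation}
\end{lemma}

\textsc{Proof:} when $X$ is differentiated, the two terms $\pm\Lambda^{-1}\sin\theta\,\sym(\xi\otimes\nabla b)$ cancel, leaving
\[\sym DX=\cos\theta\,\sym\big((b\,\xi+Y)\otimes\xi\big)+\frac{\sin\theta}{\Lambda}\sym DY+\frac{\cos\theta}{\Lambda^2}D^2b.\]
Expanding $H=(\xi\otimes\xi+P)H(\xi\otimes\xi+P)$ shows that $\sym((b\,\xi+Y)\otimes\xi)=H-PHP$. \qed

\section{The perturbation}\label{perturbation}

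The normal components of the perturbation are
\[v_k=\frac{\sqrt2}{\lambda}\,a_k\sin(\lambda\,\xi_k\cdot x).\]
By Lemma \ref{slow}, $\|v_k\|_j\le C\sigma\lambda^{j-1}$ for $0\le j\le m$. The next lemma supplies the tangential components.

\begin{lemma}[Tangential correction]\label{wave}
There are smooth fields $W_k:B\to\R^n$ with $\|W_k\|_j\le C\sigma^2\lambda^{j-1}$ for $0\le j\le m-2$ and
\[\nabla v_k\otimes\nabla v_k-2v_kS_k+2\sym DW_k=a_k^2\,\xi_k\otimes\xi_k+O(\sigma^2K^{-2}).\]
\end{lemma}

\textsc{Proof:} drop the index $k$ and put $t=\lambda\,\xi\cdot x$. Since $\nabla v=\sqrt2\,(a\cos t\;\xi+\lambda^{-1}\sin t\;\nabla a)$,
\begin{multline*}
\nabla v\otimes\nabla v-2vS-a^2\xi\otimes\xi\\
=H_1\cos2t+H_2\sin2t+H_3\sin t+\frac{2\sin^2t}{\lambda^2}\nabla a\otimes\nabla a,
\end{multline*}
where
\[H_1=a^2\xi\otimes\xi,\qquad H_2=\frac{2a}{\lambda}\sym(\xi\otimes\nabla a),\qquad H_3=-\frac{2\sqrt2\,a}{\lambda}S.\]
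The term with $\nabla a\otimes\nabla a$ is $O(\sigma^2\omega^2/\lambda^2)=O(\sigma^2K^{-2})$. We claim that each $H=H_i$ satisfies, for $0\le j\le m-1$,
\begin{equation}\label{H}
\|H\|_j\le C\sigma^2\omega^j,\qquad\|PH\|_1\le C\frac{\sigma^2\omega}{K},\qquad\|PHP\|_0\le C\frac{\sigma^2}{K^2}.
\end{equation}
For $H_1$ this follows from Lemma \ref{slow} and $PH_1=0$. For $H_2$ we have $\|H_2\|_j\le C\sigma^2K^{-1}\omega^j$ and $PH_2P=0$. For $H_3$ it follows from Lemma \ref{slow} and (ii), because $\sigma/\lambda=\sigma^2K^{-3}$.

Apply Lemma \ref{parts} to $H_1,H_2,H_3$ with $\theta=2t$, $2t-\frac\pi2$, $t-\frac\pi2$ respectively, obtaining fields $X_1,X_2,X_3$. In each case $\Lambda$ is $K\omega$ or $2K\omega$. By \eqref{H}, each of the three terms on the right of \eqref{identity} is $O(\sigma^2K^{-2})$, and $\|X_i\|_j\le C\sigma^2\lambda^{j-1}$ for $j\le m-2$. Take $W_k=-\frac12(X_1+X_2+X_3)$. \qed

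\medskip

\textsc{Remark:} in \cite[Section 8]{M} the tangential part contains only the leading term, proportional to $a^2\sin 2t$, and the errors involving $\lambda^{-1}a\nabla a$ are asserted to cancel. The mixed term called $R_6$ there seems to be counted once rather than twice. Already for $n=1$, the squared speed of the curve $\big(x+\frac{a^2}{4\lambda}\sin2\lambda x,\ \frac{\sqrt2a}{\lambda}\cos\lambda x\big)$ retains the term $-\lambda^{-1}aa'\sin2\lambda x$. Here, as in \cite{L1}, this term is removed by the part of $W_k$ of order $\lambda^{-2}$.

\medskip

Now let $W=\sum_kW_k$ and define the perturbation
\[w=\sum_{k=1}^{n_*}v_k\nu_k+TW.\]
Leibniz's rule, Lemmata \ref{slow} and \ref{wave}, and \eqref{par1} give
\begin{gather}
\|w\|_j\le C\sigma\lambda^{j-1}\qquad(0\le j\le m-2),\label{w0}\\
\partial_iw=\sum_k(\partial_iv_k)\,\nu_k+O(\sigma^2),\label{w1}\\
\partial_i\partial_jw=\sum_k(\partial_i\partial_jv_k)\,\nu_k+O(1).\label{w2}
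\end{gather}
Indeed, the terms omitted in \eqref{w1} are controlled by
\[\|v_k\|_0\|D\nu_k\|_0+\|TW\|_1\le C(\sigma\lambda^{-1}K^3+\sigma^2)\le C\sigma^2,\]
and those omitted in \eqref{w2} by
\[\|v_k\|_1\|D\nu_k\|_0+\|v_k\|_0\|D\nu_k\|_1+\|TW\|_2\le C(\sigma K^3+\sigma^2\lambda)\le C.\]

\section{Proof of Proposition \ref{induction}}\label{proofstep}

Estimate \eqref{w0} controls four derivatives fewer than (iii) requires. We recover them by smoothing, as in the Nash--Moser method \cite{Mo}. Because $m$ is large, we can afford a scale so fine that the smoothing has no effect on the other estimates. Let $w^\ell$ be the mollification of $w$ at scale $\ell=\lambda^{-3}$, as defined in the appendix, and set
\[u_+=u+w^\ell.\]
By \eqref{moll} and \eqref{w0},
\begin{equation}\label{smooth}
\|w^\ell-w\|_2\le C\sigma\lambda^{-1}=C\sigma^2K^{-3},\qquad\|w^\ell\|_{m+2}\le C\sigma\lambda^{m+9}.
\end{equation}
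Together with \eqref{w0} this proves \eqref{increment}. Assume that $u_+$ is transversal. We check (i)--(iii) for $u_+$ and $K_+$.

\medskip

\textsc{The metric error:} by construction $Du^\top w=W$, so
\[\partial_iu\cdot\partial_jw=\partial_j(W\cdot e_i)-w\cdot\partial_i\partial_ju.\]
Consequently
\[(u+w)^\sharp e-u^\sharp e=Dw^\top Dw-2\,w\cdot D^2u+2\sym DW.\]
By \eqref{w1} and the orthonormality of the $\nu_k$,
\[Dw^\top Dw=\sum_k\nabla v_k\otimes\nabla v_k+O(\sigma^3).\]
Since $\|TW\|_0\|D^2u\|_0\le C\sigma^2\lambda^{-1}K^3=C\sigma^3$, we also have $w\cdot D^2u=\sum_kv_kS_k+O(\sigma^3)$. Lemma \ref{wave}, estimate \eqref{smooth} and $\sigma\le K^{-3}$ now yield
\[u_+^\sharp e=u^\sharp e+\sum_ka_k^2\,\xi_k\otimes\xi_k+O(\sigma^2K^{-2}).\]
By \eqref{amplitude} and \eqref{par2} this means that
\[L_k(g-u_+^\sharp e)=2\sigma_+^2+O(\kappa^{-2}\sigma_+^2),\]
which gives (i) for large $K$.

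\medskip

\textsc{The second derivatives:} by (ii) and \eqref{increment}, $\|D^2u_+\|_0\le CK^3$. The Gram--Schmidt map is smooth on $GL(N)$, hence Lipschitz on $\mathcal G$, so the normals of $u_+$ satisfy $\nu_k^+=\nu_k+O(\sigma)$. Using \eqref{w2} and \eqref{smooth} we find
\[S_k^+=\nu_k\cdot D^2u_++O(\sigma K^3)=S_k+D^2v_k+O(1).\]
Derivatives in directions orthogonal to $\xi_k$ do not act on $t=\lambda\,\xi_k\cdot x$. Thus
\begin{align*}
P_kD^2v_k&=\sqrt2\,\lambda^{-1}D(\sin t\;P_k\nabla a_k)=O(\sigma\omega)=O(K^2),\\
P_k(D^2v_k)P_k&=\sqrt2\,\lambda^{-1}\sin t\;P_k(D^2a_k)P_k=O(\sigma\omega^2/\lambda)=O(K).
\end{align*}
The three quantities in (ii), computed for $u_+$, are therefore at most $CK^3$, $CK^2$ and $CK$. Since $K_+=\kappa K$, condition (ii) holds once $\kappa\ge C$.

\medskip

\textsc{The high norm:} by (iii) and \eqref{smooth}, $\|Du_+\|_{m+1}\le C\sigma\lambda^{m+9}$. On the other hand, \eqref{par2} and \eqref{par1} give
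\[\sigma_+^2\omega_+^m=\kappa^2K^{-2}\sigma^2\lambda^{m+10}=\kappa^2K\,\sigma\lambda^{m+9}.\]
So (iii) holds for large $K$ as well. \qed

\section{The initial step and proof of Theorem \ref{main}}\label{proofmain}

We choose, in this order, $\rho$, the first parameter $K_0$, a smooth embedding $f_0$, and the radius $R$. Theorem \ref{NK} gives no control on the higher derivatives of $f_0$. Dilating by $R$ will make them small.

\medskip

\textsc{The first map:} restrict $h$ to $\overline{B_1^n}$. Multiply it by a constant slightly less than $1$ and approximate it in $C^1$ by a smooth map. Since embeddings of a closed ball form a $C^1$-open set, we may thus assume that $h$ is a smooth embedding with $h^\sharp e<g$.

Fix $\rho\in(0,\frac13]$ such that the eigenvalues of $g$ on $\overline{B^n_1}$ lie in $[(3\rho)^2,(3\rho)^{-2}]$. This determines $K_*$ and $C_*$. Put $K_{q+1}=K_q^{1+1/(p+1)}$ and $\sigma_q=K_q^{-p}$. Take $K_0\ge\max\{K_*,1/\rho\}$ so large that
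\begin{equation}\label{sum}
C_*\sum_{q\ge0}\sigma_q\le\rho,
\end{equation}
and that $g_0=g-2\sigma_0^2\sum_k\xi_k\otimes\xi_k$ satisfies $g_0>h^\sharp e$ and has its eigenvalues strictly between $(2\rho)^2$ and $(2\rho)^{-2}$.

Apply Theorem \ref{NK} to $g_0$ and approximate the result in $C^1$ by a smooth map. We obtain a smooth embedding $f_0:\overline{B^n_1}\to\R^N$ such that
\[\|f_0-h\|_0\le\epsilon/2,\qquad\sigma_0^2\le L_k(g-f_0^\sharp e)\le3\sigma_0^2,\]
and the singular values of $Df_0$ lie in $[2\rho,1/(2\rho)]$. As the ball is contractible, $f_0$ has a smooth orthonormal normal frame $E_0$. The singular values of $(Df_0\,|\,E_0)$ lie in the same interval.

\medskip

\textsc{Dilation and iteration:} on the closed ball $B$ of radius $R$ consider
\[u_0(x)=Rf_0(x/R),\qquad g_R(x)=g(x/R),\qquad E(x)=E_0(x/R).\]
Every derivative of positive order of $Du_0$, $g_R$ and $E$ tends uniformly to zero as $R\to\infty$, while $\|Du_0\|_0\le1/\rho\le K_0$. So for all large $R$ condition \eqref{data} holds for $g_R$ and $E$, and $u_0$ is $K_0$-admissible for these data. Moreover, every smooth $u$ with $\|Du-Du_0\|_0\le\rho$ is transversal.

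We can now apply Proposition \ref{induction} indefinitely. Indeed, by \eqref{increment} and \eqref{sum} each new map satisfies $\|u_{q+1}-u_0\|_1\le\rho$, so it is transversal, and hence $K_{q+1}$-admissible. By \eqref{increment} and \eqref{holder},
\[[Du_{q+1}-Du_q]_\alpha\le2C_*K_q^{3\alpha-p(1-\alpha)}.\]
The exponent is negative by the choice of $p$, so these bounds are summable and $u_q$ converges in $C^{1,\alpha}(B)$ to a map $u_\infty$. By (i), $u_\infty^\sharp e=g_R$. Therefore $f(x)=u_\infty(Rx)/R$ belongs to $C^{1,\alpha}(\overline{B^n_1},\R^N)$ and satisfies
\[f^\sharp e=g,\qquad\|f-f_0\|_0\le\rho/R,\qquad\|Df-Df_0\|_0\le\rho.\]
In particular $\|f-h\|_0\le\epsilon$ if $R$ is large.

\medskip

\textsc{Injectivity:} the map $f_0$ is a smooth embedding and the singular values of $Df_0$ are at least $2\rho$. Hence there are $r,c>0$, independent of $R$, such that $|f_0(x)-f_0(y)|$ is at least $\frac32\rho|x-y|$ when $|x-y|\le r$, and at least $c$ otherwise. It follows that $|f(x)-f(y)|$ is at least $\frac12\rho|x-y|$ in the first case and at least $c-2\rho/R$ in the second. For large $R$ the map $f$ is thus an injective immersion of a compact ball, that is, an embedding. \qed

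\section{Appendix: H\"older norms and mollification}

Let $B$ be the closed ball with centre $0$ and radius $R\ge1$, and let $F,G$ be smooth on $B$. For integers $0\le i\le j$ with $j\ge1$ we have the classical inequalities (see \cite[Appendix A]{H})
\begin{gather}
\|F\|_i\le C\|F\|_0^{1-i/j}\|F\|_j^{i/j},\label{interp}\\
\|FG\|_j\le C\big(\|F\|_0\|G\|_j+\|F\|_j\|G\|_0\big),\label{prod}\\
\|\Phi\circ F\|_j\le C\big(1+\|F\|_j\big).\label{comp}
\end{gather}
In \eqref{comp}, $F$ takes values in a fixed compact set near which $\Phi$ is smooth. The constants depend on $j$ and the dimensions, and in \eqref{comp} also on $\Phi$ and the compact set. They do not depend on $R$, because $B$ is a union of closed unit balls, on each of which the inequalities can be applied.

The H\"older seminorm $[F]_\alpha=\sup_{x\ne y}|F(x)-F(y)|/|x-y|^\alpha$ satisfies, by the mean value inequality,
\begin{equation}\label{holder}
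[F]_\alpha\le2\|F\|_0^{1-\alpha}\|DF\|_0^\alpha.
\end{equation}

Finally, fix $\varphi\in C_c^\infty(B_1^n)$ with $\varphi\ge0$ and $\int\varphi=1$. For $0<\ell<1$ let
\[F^\ell(x)=\int F\big((1-\ell/R)x-\ell y\big)\varphi(y)\,dy,\qquad x\in B.\]
This is the usual convolution at scale $\ell$, composed with a contraction so that it is defined on all of $B$. With constants independent of $R$ and $\ell$,
\begin{equation}\label{moll}
\|F^\ell-F\|_2\le C\ell\|F\|_3,\qquad\|F^\ell\|_{j+4}\le C\ell^{-4}\|F\|_j.
\end{equation}
The first estimate holds because the argument of $F$ lies in $B$, within $2\ell$ of $x$, and each differentiation produces a factor $1-\ell/R\in[1-\ell,1]$. For the second, let up to four derivatives fall on the convolution kernel.

\end{document}
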